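\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\csn}{\operatorname{csn}}
\newcommand{\Eo}{E^{(\omega)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Quasinormability and quasianalytic vectors]{Quasinormability of spaces of quasianalytic vectors and the Montel problem for the spaces $\mathcal{D}_E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

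\begin{abstract}
Let $\Eo$ be the space of ultradifferentiable vectors of Beurling type of a Lie group representation on a Fr\'echet space $E$. For non-quasianalytic weights $\omega$, it is known that $\Eo$ inherits quasinormability and $(\Omega)$ from $E$. We show that the two properties behave differently for quasianalytic weights. If $E$ has $(\Omega)$, then $\Eo$ is dense in $E$ and has $(\Omega)$ whenever $\omega(t)=o(t)$, with no growth assumption on the representation. In contrast, for each quasianalytic $\omega$, every Fr\'echet space occurs as $\Eo$ for some $C_0$-group on a quasinormable Fr\'echet space. Both statements follow from an integral test which compares $\omega$ with the rate of quasinormability of $E$. We also prove that the space $\mathcal{D}_E$ of a translation-invariant Banach space of distributions is never Montel, which solves a problem of Dimovski, Pilipovi\'c and Vindas.
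\end{abstract}

\maketitle

\section{Introduction}
Grothendieck's quasinormability and its quantitative form, the condition $(\Omega)$ of Vogt and Wagner, are the standard hypotheses on the kernel in the lifting and splitting theorems for Fr\'echet spaces \cite{M-V}. Many function spaces consist of the regular vectors of a group representation on a simpler space $E$, so it is useful to know when these properties pass from $E$ to its spaces of regular vectors. Debrouwere \cite[Thms.\ 4.1 and 4.2]{Deb} proved that both pass to the space $E^\infty$ of smooth vectors of a representation of $\R^d$. Debrouwere, Huttener and Vindas \cite{D-H-V} extended this to all Lie groups and to the spaces $\Eo$ of ultradifferentiable vectors of Beurling type, provided that the weight $\omega$ is non-quasianalytic. That assumption supplies compactly supported mollifiers in the class. For quasianalytic weights there are none. Analytic kernels can take their place for Banach representations, as in Nelson's theorem on the density of analytic vectors \cite{Nelson}, but the orbits of a Fr\'echet representation may grow arbitrarily fast. It is then not even clear whether $\Eo\neq\{0\}$.

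The main purpose of this article is to go beyond non-quasianalyticity. We measure the quasinormability of a Fr\'echet space by a condition $(\Omega^\psi)$ that depends on a function $\psi$; see Definition \ref{def-Omega}. A Fr\'echet space is quasinormable precisely when it has $(\Omega^\psi)$ for some $\psi$, and $\psi(t)=2t$ gives $(\Omega)$. The inheritance problem is governed by the behaviour, as $t\to\infty$, of
$$
\int_t^{\psi(t)}\frac{\omega(s)}{s^2}\dd s .
$$
If this integral tends to zero, then, for every representation of a Lie group on a Fr\'echet space $E$ with $(\Omega^\psi)$, the space $\Eo$ is dense in $E$ and has $(\Omega^\psi)$ (Theorem \ref{main}). If it stays away from zero, then every Fr\'echet space is isomorphic to $\Eo$ for some representation of $\R$ on a space $E$ with $(\Omega^\psi)$ (Theorem \ref{sharp}). We do not decide the remaining case, in which its lower limit is zero and its upper limit is not.

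Non-quasianalytic weights pass this test for every $\psi$, which recovers the results on Fr\'echet spaces quoted above. There are two further consequences. First, $(\Omega)$ is inherited for all weights with $\omega(t)=o(t)$, such as the quasianalytic weight $t/\log t$, and this fails for $\omega(t)=t$. Second, quasinormability is always inherited if and only if $\omega$ is non-quasianalytic. For non-quasianalytic weights, and without assuming $E$ to be metrizable, we also identify $\Eo$ with a complemented subspace of an $E$-valued power series space (Theorem \ref{retract}). This contains \cite[Thm.\ 4.1]{Deb} in its full generality.

Several of our tools are classical. We expand orbits in Chebyshev-type series, and we recover a vector from its orbit by an average of the form $\int\chi(g)\pi(g)^{-1}F(g)\dd g$. This is a variant of G\aa rding's construction \cite{Garding} which is familiar from continuous cohomology (cf.\ \cite{Blanc}). The functions $\chi$ are cut-offs of Ehrenpreis type \cite[Sections 1.3 and 8.4]{Hormander}. In the quasianalytic case, the resulting operators regularize only on a bounded range of frequencies, and each application costs seminorms of $E$. The main step is to apply infinitely many of them and to compensate for this loss by means of $(\Omega^\psi)$, in an iteration in the spirit of Nash and Moser \cite{Hamilton}. The counterexamples use a uniqueness theorem of the kind proved by Hirschman \cite{Hirschman}.

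Our last result concerns the test function space $\mathcal{D}_E$ of a translation-invariant Banach space of distributions $E$. Dimovski, Pilipovi\'c and Vindas \cite[Remark 6]{D-P-V} asked whether it can be Montel, and Debrouwere \cite[Problem 5.8]{Deb} expected a negative answer. This is known if the translation group is bounded \cite{D-P-V}, if $E$ is solid \cite[Thm.\ 5.9]{Deb}, and for translation-modulation invariant spaces \cite[Prop.\ 4.2]{D-N}. We prove it for all $E$ (Theorem \ref{montel}).

Section \ref{sect-prelim} contains the definitions, and Section \ref{sect-Fourier} the estimates for Fourier coefficients of orbits. The inheritance theorems are proved in Section \ref{sect-quasi} and their converses in Section \ref{sect-sharp}. The spaces $\mathcal{D}_E$ are treated in Section \ref{sect-TIB}, which can be read independently.

\section{Preliminaries}\label{sect-prelim}
We introduce here the spaces $\Eo$ and the conditions $(\Omega^\psi)$.

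We write $\N=\{0,1,2,\ldots\}$ and $|j|=\max_i|j_i|$ for $j\in\Z^d$. For a multi-index $\beta$, the symbol $|\beta|$ denotes its order. Throughout, $E$ is a complex locally convex Hausdorff space (lcHs) and $\csn(E)$ is its set of continuous seminorms. We always assume that $E$ is sequentially complete or has the convex compactness property, i.e., that closed absolutely convex hulls of compact sets are compact. In either case, continuous $E$-valued functions on cubes have weak integrals in $E$, and $\sum\lambda_jv_j$ converges whenever $(\lambda_j)$ is absolutely summable and $(v_j)$ is bounded. The space $E$ is \emph{quasinormable} if for each $0$-neighbourhood $U$ there is a $0$-neighbourhood $V$ such that, for every $\varepsilon>0$, we have $V\subset\varepsilon U+D$ for some bounded set $D$. This property passes to complemented subspaces.

Let $G$ be a real Lie group of dimension $d\geq1$ and let $X_1,\ldots,X_d$ be a basis of its left-invariant vector fields. A \emph{representation} of $G$ on $E$ is a homomorphism $\pi:G\to\operatorname{GL}(E)$ whose orbits $\gamma_v(g)=\pi(g)v$ are continuous and which maps compact sets to equicontinuous sets. The last condition is automatic for Fr\'echet spaces. The space $E^\infty$ of vectors with smooth orbit is dense in $E$, by G\aa rding's argument. For a word $\alpha\in\{1,\ldots,d\}^n$ of length $|\alpha|=n$, we put $X_\alpha=X_{\alpha_1}\cdots X_{\alpha_n}$. For $v\in E^\infty$, the vector $X_\alpha v\in E^\infty$ is defined by $\gamma_{X_\alpha v}=X_\alpha\gamma_v$.

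A \emph{weight} (cf.\ \cite{B-M-T}) is a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ such that $x\mapsto\omega(e^x)$ is convex on $[0,\infty)$ and, as $t\to\infty$,
$$
(\alpha)\ \ \omega(2t)=O(\omega(t)),\qquad(\beta)\ \ \omega(t)=O(t),\qquad(\gamma)\ \ \log t=O(\omega(t)).
$$
It is \emph{non-quasianalytic} if $\int_1^\infty\omega(s)s^{-2}\dd s<\infty$, and \emph{quasianalytic} otherwise. Since
\begin{equation}\label{dyadic}
\frac{\omega(t)}{2t}\leq\int_t^{2t}\frac{\omega(s)}{s^2}\dd s\leq\frac{\omega(2t)}{2t},
\end{equation}
non-quasianalytic weights satisfy $\omega(t)=o(t)$. For $k\geq1$ and $n\in\N$ we set
$$
M^k_n=\sup_{t\geq1}t^ne^{-k\omega(t)}\in(0,\infty].
$$
Then
\begin{equation}\label{Legendre}
\inf_{n\in\N}t^{-n}M_n^k\leq te^{-k\omega(t)},\qquad t\geq1.
\end{equation}
Indeed, let $y$ be the right derivative of $k\omega(e^x)$ at $x=\log t$ and let $n=\lfloor y\rfloor$. By convexity, $s^ne^{-k\omega(s)}\leq s^ye^{-k\omega(s)}\leq t^ye^{-k\omega(t)}\leq t^{n+1}e^{-k\omega(t)}$ for all $s\geq1$.

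The space $\Eo$ consists of all $v\in E^\infty$ for which the seminorms
$$
\sup_\alpha\frac{p(X_\alpha v)}{M^k_{|\alpha|}},\qquad p\in\csn(E),\ k\geq1,
$$
are finite, and it carries the topology they generate. It is a Fr\'echet space if $E$ is one. For the weights used in \cite{D-H-V}, it is the space studied there \cite[Section 4]{D-H-V}. For $\omega(t)=\log^+t$ we have $M^k_n=1$ if $n\leq k$ and $M^k_n=\infty$ otherwise, so that $\Eo=E^\infty$ with its usual topology.

\begin{definition}\label{def-Omega}
A \emph{gauge} is a non-decreasing function $\psi:[1,\infty)\to[1,\infty)$ with $\psi(t)\geq2t$. Its $n$-th iterate is denoted by $\psi_n$. A Fr\'echet space satisfies $(\Omega^\psi)$ if
$$
\forall U\ \exists V\ \forall W\ \exists n\in\N\ \forall t\geq1\,:\quad V\subset e^{-t}U+e^{\psi_n(t)}W,
$$
where $U,V,W$ range over its absolutely convex $0$-neighbourhoods.
\end{definition}

We shall often use that $C\psi_n(Ct)\leq\psi_{n+2i}(t)$ for $1\leq C\leq2^i$. In particular, it is enough to check the above inclusion for large $t$. The condition $(\Omega^\psi)$ passes to countable products and to separated quotients. For $\psi(t)=2t$ it is the condition $(\Omega)$ \cite[p.\ 367]{M-V}.

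By \cite[Lemma 26.14]{M-V}, a Fr\'echet space is quasinormable if and only if
$$
\forall U\ \exists V\ \forall W\ \forall t\geq1\ \exists R>0\,:\quad V\subset e^{-t}U+e^{R}W .
$$
Only countably many pairs $(U,W)$ matter. The corresponding functions $R_1(t),R_2(t),\ldots$ may be taken non-decreasing, and each of them is eventually dominated by the gauge $2t+\sum_{i\leq t}R_i(t)$. Hence, \emph{a Fr\'echet space is quasinormable if and only if it satisfies $(\Omega^\psi)$ for some gauge $\psi$}. This is a variant of the characterization by the conditions $(\Omega_\varphi)$ due to Meise and Vogt \cite{M-V-0}.

\section{Fourier expansions with respect to a representation}\label{sect-Fourier}
Let $\pi$ be a representation of $G$ on $E$. In this section, we describe $\Eo$ by the decay of suitable Fourier coefficients, and we estimate the operators that reconstruct a vector from these coefficients.

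Fix $\rho>0$ so small that the periodic real analytic map
$$
\R^d\to G:\ \theta\mapsto g_\theta=\exp\Big(\rho\sum_{i=1}^d(\sin\theta_i)X_i\Big)
$$
is a diffeomorphism from $(-\pi/2,\pi/2)^d$ onto a neighbourhood of the identity. Note that $g_{-\theta}=g_\theta^{-1}$. We put $Q=[-1,1]^d$ and $e_j(\theta)=e^{\ii j\cdot\theta}$ for $j\in\Z^d$. For $v\in E$ and $p\in\csn(E)$ we define
$$
f_v(\theta)=\pi(g_\theta)v,\qquad p^+(v)=\sup_\theta p(f_v(\theta)),\qquad c_jv=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e_{-j}(\theta)f_v(\theta)\dd\theta .
$$
Then $p\leq p^+\in\csn(E)$ and $p(c_jv)\leq p^+(v)$. An orbit is smooth as soon as it is smooth near the identity. Hence $v\in E^\infty$ if and only if $f_v$ is smooth, that is, if and only if $(c_jv)_j$ is rapidly decreasing. In that case $f_v=\sum_je_j\,c_jv$, with uniform convergence of all derivatives.

Let $Y_i=\sum_mb_{im}\partial_m$ be the expression of $X_i$ in the chart $\theta$, and let $L_iF=\sum_m\partial_m(b_{im}F)$. The products $Y_\alpha$ and $L_\alpha$ are formed in the same way as $X_\alpha$. We begin with a standard consequence of analyticity.

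\begin{lemma}\label{calculus}
There is $B\geq1$ such that the following holds for all $n\geq1$.
\begin{itemize}
\item[$(i)$] If $|\alpha|=n$, both $Y_\alpha$ and $L_\alpha$ have the form $\sum_{|\beta|\leq n}h_\beta\partial^\beta$ with
$$
\sum_{\beta}t^{|\beta|}\sup_Q|h_\beta|\leq(Bt)^n,\qquad t\geq n.
$$
\item[$(ii)$] For all $v\in E^\infty$, $p\in\csn(E)$ and $j\in\Z^d$,
$$
|j|^np(c_jv)\leq B^n\max_{|\alpha|\leq n}n^{n-|\alpha|}p^+(X_\alpha v).
$$
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ It is enough to take $t=n$. Let $Q_s\subset\C^d$ be the union of the closed polydiscs of radius $s$ with centre in $Q$. Choose $r>0$ such that the $b_{im}$ are holomorphic near $Q_r$. For an operator $P=\sum h_\beta\partial^\beta$ with coefficients holomorphic near $Q_r$, set $[P]_s=\sum_\beta n^{|\beta|}\sup_{Q_s}|h_\beta|$. Cauchy's inequality gives
$$
[\partial_m\circ P]_{s-r/n}\leq(n/r+n)[P]_s,\qquad r/n\leq s\leq r.
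$$
Thus $[Y_iP]_{s-r/n}$ and $[L_iP]_{s-r/n}$ are at most $Bn[P]_s$, with $B$ independent of $n$, $s$ and $P$. Apply this $n$ times, starting from $P=\operatorname{id}$ and $s=r$.

$(ii)$ There are periodic real analytic functions $a_{mi}$, independent of $v$, such that $\partial_mf_v=\sum_ia_{mi}f_{X_iv}$. Consequently,
$$
\partial_m(hf_{X_\alpha v})=(\partial_mh)f_{X_\alpha v}+\sum_ia_{mi}hf_{X_iX_\alpha v}.
$$
The argument of $(i)$, with $[-\pi,\pi]^d$ in place of $Q$ and a possibly larger $B$, shows that $\partial_m^nf_v=\sum_{|\alpha|\leq n}h_\alpha f_{X_\alpha v}$ with $\sum_\alpha n^{|\alpha|}\sup|h_\alpha|\leq(Bn)^n$. Now choose $m$ with $|j_m|=|j|$ and integrate by parts.
\end{proof}

We denote by $\Lambda_\omega(E)$ the lcHs of all $x\in E^{\Z^d}$ for which the seminorms $\sup_je^{k\omega(|j|)}p(x_j)$, with $p\in\csn(E)$ and $k\geq1$, are finite.

\begin{proposition}\label{embedding}
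Let $\omega(t)=o(t)$. A vector $v\in E$ belongs to $\Eo$ if and only if $(c_jv)_j\in\Lambda_\omega(E)$. Moreover, $c:\Eo\to\Lambda_\omega(E):v\mapsto(c_jv)_j$ is a topological embedding.
\end{proposition}
\begin{proof}
Fix $k$. Taking $t=eBn$ in the definition of $M_n^k$ and using $\omega(t)=o(t)$, we find $C\geq1$ with $(Bn)^n\leq CM^k_n$ for all $n$, where $0^0=1$. For $i\leq n$ and $t\geq1$ we have $n^{n-i}t^ie^{-k\omega(t)}\leq\max\{n^n,t^ne^{-k\omega(t)}\}$. Hence also $n^{n-i}M_i^k\leq CM_n^k$.

Suppose that $p^+(X_\alpha v)\leq M^k_{|\alpha|}$ for all $\alpha$. Lemma \ref{calculus}$(ii)$ gives $|j|^np(c_jv)\leq CB^nM_n^k$ for all $n$. So $p(c_jv)\leq C$ for all $j$ and, by \eqref{Legendre},
$$
p(c_jv)\leq C|j|e^{-k\omega(|j|/B)},\qquad|j|\geq B.
$$
Given $m$, the right-hand side is $O(e^{-m\omega(|j|)})$ if $k$ is large, by $(\alpha)$ and $(\gamma)$. Thus $c$ is well defined and continuous.

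Conversely, let $(c_jv)_j\in\Lambda_\omega(E)$. Then $v\in E^\infty$ by $(\gamma)$, and $X_\alpha v=(Y_\alpha f_v)(0)$. For $|\alpha|=n$, Lemma \ref{calculus}$(i)$ yields
$$
p(X_\alpha v)\leq\sum_j\big(B\max\{n,|j|\}\big)^np(c_jv)\leq CM_n^k\sum_je^{k\omega(B|j|)}p(c_jv).
$$
By $(\alpha)$ and $(\gamma)$, the last sum is a continuous seminorm of $(c_jv)_j\in\Lambda_\omega(E)$.
\end{proof}

By a \emph{cut-off} we mean a non-negative $\chi\in C^\infty(\R^d)$ with support in $Q$ and integral $1$. For such $\chi$, $j\in\Z^d$ and real $N\geq1$, we set
$$
R^\chi_jv=\int\chi(\theta)e_j(\theta)\pi(g_\theta)^{-1}v\dd\theta,\qquad S_N^\chi v=\sum_{|j|\leq N}R_j^\chi c_jv,\qquad v\in E.
$$
Clearly, $p(R_j^\chi v)\leq p^+(v)$. Since $v=\int\chi(\theta)\pi(g_\theta)^{-1}f_v(\theta)\dd\theta$, we have
\begin{equation}\label{reproduce}
p(v-S_N^\chi v)\leq\sum_{|j|>N}p^+(c_jv),\qquad v\in E^\infty .
\end{equation}
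It will be important that this bound does not depend on $\chi$. For every $v\in E$, the vector $R_j^\chi v$ is a G\aa rding vector, hence smooth, and
\begin{equation}\label{derivative}
X_\alpha R_j^\chi v=\int L_\alpha(\chi e_j)(\theta)\pi(g_\theta)^{-1}v\dd\theta .
\end{equation}
To see this, let $\Phi_t$ be the local flow of $Y_i$, so that $\pi(\exp tX_i)\pi(g_\theta)^{-1}=\pi(g_{\Phi_{-t}\theta})^{-1}$. Applying $\pi(\exp tX_i)$ to $\int F(\theta)\pi(g_\theta)^{-1}v\dd\theta$, where $F$ is smooth and supported in $Q$, therefore replaces $F$ by $(F\circ\Phi_t)\det D\Phi_t$. The derivative of this function at $t=0$ is $L_iF$.

\begin{lemma}\label{cutoff}
Set $A=3eB^2$. Let $(t_a,n_a)_a$ be an at most countable family in $[1,\infty)\times\N$ with $\sum_an_a/t_a\leq1$. Then there is a cut-off $\chi$ such that, for every pair $(t,n)$ of the family,
$$
p(c_lR_j^\chi v)\leq\Big(\frac{At}{e|l|}\Big)^{n}p^{++}(v),\qquad|j|\leq t,\ l\neq0,\ v\in E,\ p\in\csn(E).
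$$
\end{lemma}
\begin{proof}
Take, for each $a$, $n_a$ copies of the uniform probability measure on the cube $[-1/(2t_a),1/(2t_a)]^d$. The convolution $\mu$ of all these measures is a probability measure on $\frac12Q$. Let $\chi=\chi_0\ast\mu$, where $\chi_0$ is a cut-off supported in $\frac12Q$.

Fix a pair $(t,n)$ of the family and note that $n\leq t$. Each first order partial derivative of the corresponding uniform measure has total variation $2t$. Placing the derivatives on distinct factors, we get $\|\partial^\beta\chi\|_{L^1}\leq(2t)^{|\beta|}$ for $|\beta|\leq n$. Hence $\|\partial^\beta(\chi e_j)\|_{L^1}\leq(3t)^{|\beta|}$ for $|\beta|\leq n$ and $|j|\leq t$. By \eqref{derivative} and Lemma \ref{calculus}$(i)$,
$$
p^+(X_\alpha R_j^\chi v)\leq(3Bt)^{|\alpha|}p^{++}(v),\qquad|\alpha|\leq n.
$$
Lemma \ref{calculus}$(ii)$ now gives $|l|^np(c_lR_j^\chi v)\leq(3B^2t)^np^{++}(v)$.
\end{proof}

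\section{Quasinormability of $\Eo$}\label{sect-quasi}
We now prove the inheritance theorems, first for Fr\'echet spaces and then, for non-quasianalytic weights, for general lcHs. The following is our main result.

\begin{theorem}\label{main}
Let $\omega$ be a weight and let $\psi$ be a gauge such that
\begin{equation}\label{test}
\lim_{t\to\infty}\int_t^{\psi(t)}\frac{\omega(s)}{s^2}\dd s=0.
\end{equation}
Let $\pi$ be a representation of a Lie group on a Fr\'echet space $E$ satisfying $(\Omega^\psi)$. Then $\Eo$ is dense in $E$ and satisfies $(\Omega^\psi)$. In particular, $\Eo$ is quasinormable.
\end{theorem}

The proof requires a lemma and a proposition, in which we keep the hypotheses of the theorem. Note that \eqref{test} remains true for every iterate of $\psi$, and that it implies $\omega(t)=o(t)$ by \eqref{dyadic}. Choose inductively a fundamental sequence of seminorms $(p_k)_{k\in\N}$ of $E$, with closed unit balls $U_k$, such that $p_k^+\leq p_{k+1}$ and
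\begin{equation}\label{Omega}
\forall k,m\ \exists n\ \forall t\geq1\,:\quad U_{k+1}\subset e^{-t}U_k+e^{\psi_n(t)}U_m .
\end{equation}
By Proposition \ref{embedding}, the topology of $\Eo$ is generated by the seminorms
$$
\|v\|_k=\sup_{l\in\Z^d}e^{k\omega(|l|)}p_k(c_lv),\qquad k\geq1.
$$
We have $p_r(c_lv)\leq p_{r+1}(v)$. Moreover, for every cut-off $\chi$,
\begin{align}
p_r(S_N^\chi v)&\leq(3N)^dp_{r+2}(v),&&v\in E,\label{Sa}\\
p_r(v-S_N^\chi v)&\leq\sum_{|j|>N}p_{r+1}(c_jv),&&v\in E^\infty.\label{Sb}
\end{align}
Put $\eta=1/(16A)$, with $A$ as in Lemma \ref{cutoff}. We first construct operators that regularize on a long but bounded range of frequencies.

\begin{lemma}\label{smoothing}
Let $k\geq1$ and let $\Psi$ be an iterate of $\psi$ with $\Psi(t)\geq At$. For all sufficiently large $N$ there is a cut-off $\chi$ such that $S=S_N^\chi$ and $N'=\Psi(N)$ satisfy, for all $r\in\N$ and $v\in E$,
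\begin{align}
e^{k\omega(|l|)}p_r(c_lSv)&\leq e^{-4\eta N}p_{r+3}(v),\qquad AN\leq|l|\leq AN',\label{Sc}\\
\sum_{|l|>N'}p_r(c_lSv)&\leq e^{-4\eta N'}p_{r+3}(v).\label{Sd}
\end{align}
\end{lemma}
\begin{proof}
Consider the pairs
$$
\big(N,\lfloor N/3\rfloor\big),\qquad\big(N'/A,\lfloor N'/(3A)\rfloor\big),\qquad\big(2^aN,\lceil2k\omega(2^{a+1}AN)\rceil\big),
$$
where $a\in\N$ and $2^aN\leq N'$. By $(\alpha)$ and \eqref{dyadic}, the sum of the quotients $n/t$ over the pairs $(t,n)$ of the third kind is at most $Ck\int_N^{2N'}\omega(s)s^{-2}\dd s$ for large $N$, with $C$ independent of $N$. By \eqref{test}, this is eventually less than $1/3$. So Lemma \ref{cutoff} applies and provides a cut-off $\chi$. Each of our pairs $(t,n)$ has $t\geq N$, and therefore
\begin{equation}\label{pair}
p_r(c_lSv)\leq(3N)^d\Big(\frac{At}{e|l|}\Big)^np_{r+3}(v),\qquad l\neq0.
\end{equation}

If $AN\leq|l|\leq AN'$, choose $a$ with $2^aAN\leq|l|<2^{a+1}AN$. The geometric mean of the bounds \eqref{pair} for the first pair and for the pair with index $a$ gives
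$$
p_r(c_lSv)\leq(3N)^de^{-\lfloor N/3\rfloor/2}e^{-k\omega(|l|)}p_{r+3}(v).
$$
As $4\eta<1/6$, this implies \eqref{Sc} for large $N$. If $\lfloor N'/(3A)\rfloor\geq d+1$, the second pair shows that the sum in \eqref{Sd} is at most
$$
(3N')^de^{-\lfloor N'/(3A)\rfloor}\sum_{l\neq0}\Big(\frac{N'}{|l|}\Big)^{d+1}p_{r+3}(v).
$$
As $4\eta<1/(3A)$, this implies \eqref{Sd} for large $N$.
\end{proof}

The vector $Sv$ need not belong to $\Eo$. The next proposition, which is the heart of the proof, moves it into $\Eo$ by an exponentially small correction.

\begin{proposition}\label{correction}
Let $m\geq1$ and $\nu\in\N$. There is $T\geq1$ such that, for all $N\geq T$ and all $b\in E$ with $p_{m+7}(b)\leq e^{\psi_\nu(N)}$, there are a cut-off $\chi$ and a vector $u\in\Eo$ with
\begin{itemize}
\item[$(i)$] $p_{m+1}(u-S_N^\chi b)\leq e^{-\eta N}$,
\item[$(ii)$] $e^{m\omega(|l|)}p_r(c_lu)\leq e^{-\eta N}(2+p_{r+3}(b))$ for all $|l|>AN$ and $r\leq m$.
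\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: Choice of the parameters.} By \eqref{Omega}, applied with $6\eta t$ in place of $t$, there are iterates $\Psi_m\leq\Psi_{m+1}\leq\cdots$ of $\psi$ such that $\Psi_m(t)\geq At$, $\eta\Psi_m\geq\psi_\nu$ and
\begin{equation}\label{split}
e^{2\eta t}U_{k+5}\subset e^{-4\eta t}U_{k+4}+e^{\eta\Psi_k(t)}U_{k+8},\qquad t\geq1/\eta,\ k\geq m.
\end{equation}
Choose $1/\eta\leq T_m\leq T_{m+1}\leq\cdots$ such that, for all $N\geq T_k$, the conclusion of Lemma \ref{smoothing} holds for $k$ and $\Psi_k$, and
\begin{equation}\label{large}
\max\{4,(3N)^d\}\leq e^{\eta N},\qquad k\omega(AN)\leq\eta N.
\end{equation}
Set $T=T_m$ and let $N\geq T$. Define $k_0=m$, $N_0=N$ and
$$
N_{n+1}=\Psi_{k_n}(N_n),\qquad k_{n+1}=\begin{cases}k_n+1&\text{if }N_{n+1}\geq T_{k_n+1},\\k_n&\text{otherwise.}\end{cases}
$$
Then $N_n\geq T_{k_n}$ and $N_{n+1}\geq2N_n$ for all $n$, and $k_n\to\infty$. Let $S_n=S^{\chi_n}_{N_n}$ be the operator given by Lemma \ref{smoothing} for $k_n$, $\Psi_{k_n}$ and $N_n$. We take $\chi=\chi_0$.

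\emph{Step 2: The iteration.} Starting from $b_0=b$, we construct vectors $b_n\in E$ with
\begin{equation}\label{invariant}
p_{k_n+7}(b_n)\leq e^{\eta N_{n+1}} .
\end{equation}
For $n=0$, this holds because $\psi_\nu\leq\eta\Psi_m$. Given $b_n$, put $v_n=S_nb_n\in E^\infty$. By \eqref{Sa}, \eqref{Sd} and \eqref{large},
\begin{equation}\label{vn}
p_{k_n+5}(v_n)\leq e^{2\eta N_{n+1}},\qquad\sum_{|l|>N_{n+1}}p_{k_n+4}(c_lv_n)\leq e^{-3\eta N_{n+1}}.
\end{equation}
Hence \eqref{split}, with $t=N_{n+1}$, provides $b_{n+1}\in E$ such that
\begin{equation}\label{bn}
p_{k_n+4}(v_n-b_{n+1})\leq e^{-4\eta N_{n+1}},\qquad p_{k_n+8}(b_{n+1})\leq e^{\eta\Psi_{k_n}(N_{n+1})}\leq e^{\eta N_{n+2}}.
\end{equation}
Since $k_{n+1}\leq k_n+1$, we obtain \eqref{invariant} for $n+1$. We also obtain $p_{k_{n+1}+3}(b_{n+1})\leq e^{2\eta N_{n+1}}+1$, so that
\begin{equation}\label{low}
p_{k_n+3}(b_n)\leq e^{3\eta N_n},\qquad n\geq1.
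\end{equation}

\emph{Step 3: Convergence.} Write
$$
v_{n+1}-v_n=S_{n+1}(b_{n+1}-v_n)+(S_{n+1}v_n-v_n).
$$
We estimate the first term by \eqref{Sa}, \eqref{large} and \eqref{bn}, and the second by \eqref{Sb} and \eqref{vn}. This gives $p_{k_n+1}(v_{n+1}-v_n)\leq2e^{-3\eta N_{n+1}}$. As $(k_n)$ is non-decreasing and unbounded, $(v_n)$ converges in $E$ to a vector $u$, and
\begin{equation}\label{limit}
p_{k_n+1}(u-v_n)\leq2\sum_{i>n}e^{-3\eta N_i}\leq4e^{-3\eta N_{n+1}}\leq e^{-2\eta N_{n+1}}.
\end{equation}
The case $n=0$ yields $(i)$.

\emph{Step 4: Regularity of the limit.} Let $AN_n<|l|\leq AN_{n+1}$ and $r\leq k_n$. By \eqref{Sc}, \eqref{large} and \eqref{limit},
\begin{align*}
e^{k_n\omega(|l|)}p_r(c_lu)&\leq e^{k_n\omega(|l|)}p_r(c_lS_nb_n)+e^{k_n\omega(AN_{n+1})}p_{k_n+1}(u-v_n)\\
&\leq e^{-4\eta N_n}p_{r+3}(b_n)+e^{-\eta N_{n+1}}.
\end{align*}
For $n=0$, this is bounded by the right-hand side of $(ii)$. For $n\geq1$, it is at most $2e^{-\eta N_n}$, by \eqref{low}. This proves $(ii)$. Since $k_n\to\infty$, it also shows that $(c_lu)_l\in\Lambda_\omega(E)$. Hence $u\in\Eo$ by Proposition \ref{embedding}.
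\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v\in E^\infty$ and $m\geq1$. For large $N$, Proposition \ref{correction} applies to $b=v$. Together with \eqref{Sb}, it gives $u\in\Eo$ with
$$
p_{m+1}(u-v)\leq e^{-\eta N}+\sum_{|j|>N}p_{m+2}(c_jv).
$$
The right-hand side tends to $0$ as $N\to\infty$. Since $E^\infty$ is dense in $E$, so is $\Eo$.

We turn to $(\Omega^\psi)$. Let $k\geq1$. By $(\alpha)$ and $(\gamma)$, there are integers $\kappa\geq1$ and $h\geq k+4$ such that, for large $t$,
\begin{equation}\label{kappa}
k\omega(At)\leq(\kappa-1)\omega(t),\qquad(d+1)\log t\leq(h-\kappa)\omega(t).
\end{equation}
Let $m\geq k$ and let $v\in\Eo$ with $\|v\|_h\leq1$. Below, $N$ is sufficiently large. The threshold for $N$ does not depend on $v$, and the constants depend on neither $v$ nor $N$.

Since $v=\sum_jc_jv$, we have $p_h(v)\leq C$. By \eqref{Omega}, there is therefore a constant $\nu\in\N$ such that we can find $b\in E$ with
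$$
p_{k+3}(v-b)\leq e^{-h\omega(N)},\qquad p_{m+7}(b)\leq e^{\psi_\nu(\omega(N))}\leq e^{\psi_\nu(N)}.
$$
Choose $\chi$ and $u$ according to Proposition \ref{correction} and write $S=S_N^\chi$. We split $v-u$ as $(v-Sv)+S(v-b)+(Sb-u)$. By \eqref{Sa}, \eqref{Sb}, \eqref{kappa} and $\omega(N)=o(N)$,
$$
p_{k+1}(v-u)\leq\sum_{|j|>N}e^{-h\omega(|j|)}+(3N)^de^{-h\omega(N)}+e^{-\eta N}\leq3e^{-\kappa\omega(N)}.
$$
For $|l|\leq AN$ it follows that $e^{k\omega(|l|)}p_k(c_l(v-u))\leq3e^{-\omega(N)}$. For $|l|>AN$ we estimate $c_lv$ and $c_lu$ separately. As $p_{k+3}(b)\leq C+1$, Proposition \ref{correction}$(ii)$ with $r=k$ gives
$$
e^{k\omega(|l|)}p_k(c_l(v-u))\leq e^{(k-h)\omega(|l|)}+(C+3)e^{-\eta N}\leq3e^{-\omega(N)}.
$$
Thus $\|v-u\|_k\leq3e^{-\omega(N)}$.

To bound $\|u\|_m$, we use Proposition \ref{correction}$(i)$ and \eqref{Sa} for $|l|\leq AN$, and Proposition \ref{correction}$(ii)$ with $r=m$ for $|l|>AN$. In view of $(\alpha)$ and $(\gamma)$, we get
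$$
\|u\|_m\leq e^{m\omega(AN)}\big(2+(3N)^dp_{m+3}(b)\big)\leq\exp\big(C'\omega(N)+\psi_\nu(\omega(N))\big).
$$
Given a large $t$, choose $N$ with $\omega(N)=2t$. Then $\|v-u\|_k\leq e^{-t}$ and $\|u\|_m\leq e^{\psi_n(t)}$, where $n$ is independent of $t$ and $v$. Since $h$ does not depend on $m$, this is $(\Omega^\psi)$.
\end{proof}

By \eqref{dyadic}, the case $\psi(t)=2t$ reads as follows.

\begin{corollary}\label{cor-Omega}
Let $\omega$ be a weight with $\omega(t)=o(t)$. For every representation of a Lie group on a Fr\'echet space $E$ with $(\Omega)$, in particular on a Banach space, the space $\Eo$ is dense in $E$ and satisfies $(\Omega)$.
\end{corollary}

For non-quasianalytic weights, one cut-off serves all frequencies. No iteration is needed then, and we obtain a structural result for general lcHs.

\begin{theorem}\label{retract}
Let $\omega$ be a non-quasianalytic weight. Let $\pi$ be a representation of a Lie group on a lcHs $E$ which is sequentially complete or has the convex compactness property. Then $\Eo$ is isomorphic to a complemented subspace of $\Lambda_\omega(E)$. In particular, $\Eo$ is quasinormable whenever $E$ is.
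\end{theorem}
\begin{proof}
By \eqref{dyadic}, $\sum_{a\in\N}2^{-a}\omega(2^a)<\infty$. So there are $n_a\in\N$ with $\sum_a2^{-a}n_a\leq1$ and $n_a/\omega(2^a)\to\infty$. Let $\chi$ be the cut-off that Lemma \ref{cutoff} assigns to the pairs $(2^a,n_a)$. If $|l|\geq2A(|j|+1)$, choose $a$ with $2^aA\leq|l|<2^{a+1}A$. Then $|j|\leq2^a$, and hence, for every $k$,
$$
p(c_lR_j^\chi v)\leq e^{-n_a}p^{++}(v)\leq C_ke^{-k\omega(|l|)}p^{++}(v)
$$
with some $C_k\geq1$. For the other $l$ we use $p(c_lR_j^\chi v)\leq p^{++}(v)$. Altogether,
$$
\sup_le^{k\omega(|l|)}p(c_lR_j^\chi v)\leq C_ke^{k\omega(2A(|j|+1))}p^{++}(v).
$$
For $x\in\Lambda_\omega(E)$, the series $Rx=\sum_jR_j^\chi x_j$ converges in $E$. The last estimate, $(\alpha)$, $(\gamma)$ and Proposition \ref{embedding} show that $R$ maps $\Lambda_\omega(E)$ continuously into $\Eo$. By \eqref{reproduce}, $R\circ c=\operatorname{id}$.

It remains to check that $\Lambda_\omega(E)$ is quasinormable if $E$ is. Let $p\in\csn(E)$ and $k\geq1$. Choose $q\in\csn(E)$ with $q\geq p$ such that for every $\varepsilon>0$ there is a bounded set $D$ with $\{q\leq1\}\subset\{p\leq\varepsilon\}+D$. Fix $\varepsilon$, such a set $D$, and $N$ with $e^{-\omega(N)}\leq\varepsilon$. Put $\lambda_j=e^{-(k+1)\omega(|j|)}$ and let $x\in\Lambda_\omega(E)$ satisfy $q(x_j)\leq\lambda_j$ for all $j$. For $|j|\leq N$ pick $y_j\in\lambda_jD$ with $p(x_j-y_j)\leq\varepsilon\lambda_j$, and set $y_j=0$ otherwise. Then $\sup_je^{k\omega(|j|)}p(x_j-y_j)\leq\varepsilon$, and $y$ lies in a bounded subset of $\Lambda_\omega(E)$ that does not depend on $x$.
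\end{proof}

\section{Sharpness of the integral condition}\label{sect-sharp}
This section shows that nothing can be said about $\Eo$ when the integral in \eqref{test} stays away from zero.

\begin{theorem}\label{sharp}
Let $\omega$ be a weight and let $\psi$ be a gauge such that
$$
\liminf_{t\to\infty}\int_t^{\psi(t)}\frac{\omega(s)}{s^2}\dd s>0.
$$
Let $F$ be any Fr\'echet space. Then there is a representation of $\R$ on a Fr\'echet space $E$ satisfying $(\Omega^\psi)$ such that $\Eo$ is isomorphic to $F$ and is not dense in $E$.
\end{theorem}

We shall obtain $E$ as a quotient of a weighted space of continuous functions. Fix $\delta>0$ and $t_0\geq1$ such that the above integral is at least $\delta$ for $t\geq t_0$. Set
$$
t_n=\psi_n(t_0),\qquad w_k(x)=t_{\lfloor|x|\rfloor+k},\qquad n,k\in\N,\ x\in\R.
$$
Then $w_0(x)\geq2^{\lfloor|x|\rfloor}$, $w_{k+1}\geq2w_k$, and $w_k(x+y)\leq w_{k+1}(x)$ for $|y|\leq1$. Let $Y$ be a Fr\'echet space with an increasing fundamental sequence of seminorms $(q_k)$. We denote by $Z(Y)$ the Fr\'echet space of all $f\in C(\R;Y)$ with
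$$
|f|_k=\sup_{x\in\R}e^{w_k(x)}q_k(f(x))<\infty,\qquad k\in\N.
$$
By the properties of the $w_k$, the translations are locally equicontinuous on $Z(Y)$ and the compactly supported functions are dense. Hence the translations define a representation of $\R$ on $Z(Y)$.

\begin{lemma}\label{Z-Omega}
If $Y$ is a countable product of Banach spaces, then $Z(Y)$ satisfies $(\Omega^\psi)$.
\end{lemma}
\begin{proof}
Since $Z(\prod_iY_i)=\prod_iZ(Y_i)$, we may assume that $Y$ is a Banach space and that every $q_k$ is its norm. Let $|f|_{k+1}\leq1$ and $t>t_k$. Choose $i\geq1$ with $t_{i+k-1}<t\leq t_{i+k}$. Let $\phi:\R\to[0,1]$ be continuous, equal to $1$ on $[-i,i]$ and equal to $0$ outside $(-i-1,i+1)$. Then $|(1-\phi)f|_k\leq e^{-t_{i+k}}\leq e^{-t}$, while $|\phi f|_m\leq e^{t_{i+m}}\leq e^{\psi_{m+1}(t)}$ for all $m$.
\end{proof}

The next lemma is a uniqueness statement of Hirschman's type \cite{Hirschman}. We prove the version that we need.

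\begin{lemma}\label{Z-trivial}
We have $Z(\C)^{(\omega)}=\{0\}$.
\end{lemma}
\begin{proof}
Let $f\in Z(\C)^{(\omega)}$ with $\|f\|_{L^1}\leq1$. Then $f$ is smooth and $\|f^{(n)}\|_{L^1}\leq C_kM_n^k$ for all $k$ and $n$. Its Fourier transform $\widehat f(z)=\int f(x)e^{-\ii xz}\dd x$ is entire. By \eqref{Legendre} and $(\gamma)$, we have $\widehat f(\xi)=O(e^{-k\omega(|\xi|)})$ on $\R$ for every $k$. The entire functions
$$
F_n(z)=\int_{-n}^nf(x)e^{-\ii xz}\dd x
$$
converge pointwise to $\widehat f$. On $\R$ they satisfy $|F_n|\leq1$ and, because $|f(x)|\leq|f|_1e^{-2w_0(x)}$, also $|F_n-\widehat f|\leq Ce^{-t_n}$.

Fix $k>2\pi/\delta$. By $(\beta)$, there is $a\in\N$ with $k\omega(\xi)\leq2^a\xi$ for $\xi\geq1$. For $n>a$ and $t_0\leq\xi\leq t_{n-a}$ we then have $k\omega(\xi)\leq t_n$, and so $|F_n(\xi)|\leq C'e^{-k\omega(\xi)}$ with $C'\geq1$ independent of $n$. The function $e^{\ii nz}F_n(z)$ is bounded in the upper half-plane. For $0<y\leq1$, the Poisson inequality therefore gives
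\begin{align*}
\log|F_n(\ii y)|&\leq ny+\frac y\pi\int_\R\frac{\log|F_n(\xi)|}{\xi^2+y^2}\dd\xi\leq ny+\log C'-\frac{ky}{2\pi}\int_{t_0}^{t_{n-a}}\frac{\omega(\xi)}{\xi^2}\dd\xi\\
&\leq ny+\log C'-\frac{k\delta}{2\pi}(n-a)y .
\end{align*}
Letting $n\to\infty$, we find that $\widehat f(\ii y)=0$ for $0<y\leq1$. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Realize $F$ as a proper closed subspace of a countable product $Y$ of Banach spaces. Set
$$
Z_0=\Big\{f\in Z(F)\,\Big|\,\int_\R f(x)\dd x=0\Big\},\qquad E=Z(Y)/Z_0.
$$
Since $Z_0$ is closed and translation-invariant, the translations induce a representation of $\R$ on the Fr\'echet space $E$. By Lemma \ref{Z-Omega}, $E$ satisfies $(\Omega^\psi)$.

The space $H=Z(F)/Z_0$ is a proper closed subspace of $E$. By the open mapping theorem, integration is an isomorphism from $H$ onto $F$. Translation does not change the integral, so every vector of $H$ is fixed by the group. Thus $H\subset\Eo$, and $\Eo$ and $E$ induce the same topology on $H$.

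Conversely, let $f+Z_0\in\Eo$. For every $y'\in Y'$ that vanishes on $F$, the map $E\to Z(\C):h+Z_0\mapsto y'\circ h$ is well defined, continuous and commutes with the translations. It therefore sends $\Eo$ into $Z(\C)^{(\omega)}$, and Lemma \ref{Z-trivial} gives $y'\circ f=0$. By the Hahn--Banach theorem, $f$ takes its values in $F$. Hence $\Eo=H$.
\end{proof}

Let us say that a property of Fr\'echet spaces is \emph{$\omega$-stable} if, for every representation of a Lie group on a Fr\'echet space $E$ with this property, $\Eo$ has it as well.

\begin{corollary}\label{iff}
Let $\omega$ be a weight.
\begin{itemize}
\item[$(i)$] Quasinormability is $\omega$-stable if and only if $\omega$ is non-quasianalytic.
\item[$(ii)$] Suppose that $\omega(t)/t$ has a limit as $t\to\infty$, as is the case if $\omega$ is eventually concave. Then $(\Omega)$ is $\omega$-stable if and only if $\omega(t)=o(t)$.
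\end{itemize}
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{main}. For necessity, apply Theorem \ref{sharp} to a Fr\'echet space $F$ that is not quasinormable. In $(i)$, let $\psi(t)$ be the least number $t'\geq2t$ with $\int_t^{t'}\omega(s)s^{-2}\dd s\geq1$; this defines a gauge if $\omega$ is quasianalytic. In $(ii)$, take $\psi(t)=2t$ and use \eqref{dyadic}.
\end{proof}

\begin{example}
Let $\sigma,\tau\in(0,1]$. Let $\omega$ be a weight with $\omega(t)=t/(\log t)^\sigma$ for large $t$, which is quasianalytic, and let $\psi(t)=2t\exp((\log t)^\tau)$. For large $t$, the integral in \eqref{test} is comparable to $(\log t)^{\tau-\sigma}$. By Theorems \ref{main} and \ref{sharp}, $(\Omega^\psi)$ is $\omega$-stable if and only if $\tau<\sigma$.
\end{example}

\section{The spaces $\mathcal{D}_E$}\label{sect-TIB}
We conclude with the Montel problem. Following \cite[Def.\ 5.1]{Deb}, a \emph{translation-invariant Banach space of distributions} is a translation-invariant Banach space $E$ with continuous dense inclusions $\mathcal{D}(\R^d)\subset E\subset\mathcal{D}'(\R^d)$. The Fr\'echet space $\mathcal{D}_E$ consists of those $f\in E$ all of whose derivatives lie in $E$, and its topology is given by the seminorms $\|\partial^\beta f\|_E$. The translations form a representation of $\R^d$ on $E$ with $E^\infty=\mathcal{D}_E$, and convolution with a test function maps $E$ continuously into $\mathcal{D}_E$ \cite[Prop.\ 5.2, Lemmas 3.1 and 5.7]{Deb}.

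\begin{theorem}\label{montel}
There is no translation-invariant Banach space of distributions $E$ for which $\mathcal{D}_E$ is Montel.
\end{theorem}
\begin{proof}
Suppose that $\mathcal{D}_E$ is Montel. Fix a real, even, non-zero $\varphi\in\mathcal{D}(\R^d)$. The operator $K:E\to E:f\mapsto\varphi\ast f$ factors through $\mathcal{D}_E$ and is therefore compact. So its spectrum $\Sigma$ is a countable compact set.

The Fourier transform $\widehat\varphi$ is real-valued, bounded, real analytic and non-constant on $\R^d$. Let $\mu$ be the image of the measure $(2\pi)^{-d}\widehat\varphi(\xi)^2\dd\xi$ under $\widehat\varphi$. This is a non-zero finite positive measure on $\R$ with compact support. It has no atoms, because the level sets of $\widehat\varphi$ are Lebesgue null sets. By Plancherel's theorem, $\langle K^n\varphi,\varphi\rangle=\int\lambda^n\dd\mu(\lambda)$ for all $n\in\N$. Since $f\mapsto\langle f,\varphi\rangle$ is continuous on $E$, the Neumann series yields
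$$
\langle(z-K)^{-1}\varphi,\varphi\rangle=\int_\R\frac{{\rm d}\mu(\lambda)}{z-\lambda}
$$
for large $|z|$. An open half-plane stays connected after the removal of $\Sigma$, so this identity holds on all of $\C\setminus(\R\cup\Sigma)$. Its left-hand side is holomorphic on $\C\setminus\Sigma$. By the Stieltjes inversion formula, $\mu$ vanishes on $\R\setminus\Sigma$. Thus $\mu$ is a non-zero measure without atoms that is concentrated on a countable set, a contradiction.
\end{proof}

\end{document}
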